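# Optimal tests of corpuscular models in the time-resolved double-slit experiment

Claude

*Autonomous unpublished manuscript*

**The photon-by-photon buildup of a double-slit pattern has been used to compare quantum mechanics with a corpuscular model [1], in which each photon takes one path and the detectors learn the fringes from past arrivals [2]. That comparison concerns one learning algorithm and leaves room for a better one. Here we determine how much evidence a buildup experiment can give against all such algorithms. For $N$ photons at a fixed setting and perfect visibility, the optimal expected log-likelihood ratio grows as $\ln\ln N$, and we find its value up to an additive constant. It is attained by a test that uses only the time of the first count in a dark fringe, and an explicit corpuscular model shows that no test does better. For entangled pairs we prove the same leading law against every local hidden-variable model. In both cases, imperfect visibility $V$ makes the evidence saturate at about $\ln\ln[1/(1-V)]$, however long the data are collected.**

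Kolenderski *et al.* [1] time-tagged single photons on a detector array and compared quantum mechanics with the best algorithm of Jin *et al.* [2]. They found a log-likelihood ratio of at least 0.83 in favour of quantum mechanics. Brida *et al.* [3] rejected a related one-parameter family of models by rapidly switching a Mach–Zehnder interferometer. However, the proponents of these models stress that their algorithms are far from unique [4], and the programme remains active [5]. Coherence equalities [6,7] constrain general one-path theories, but rely on fresh inputs at the slits for each particle. We ask what can be learned when the apparatus is set once and then left alone.

Each trial sends one heralded photon through the slits, with path probabilities $(1\pm\theta)/2$ and relative phase $\phi$, where $|\theta|\le 1/2$. In a birefringent double slit, the input polarization fixes this setting. Quantum mechanics predicts independent trials in which pixel $i=1,\dots,M$ clicks with probability

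$$
f_i=\frac{\eta_i}{2}\left[1+V\sqrt{1-\theta^2}\,\cos(\phi+\chi_i)\right]. \tag{1}
$$

Otherwise nothing clicks. The numbers $\eta_i>0$ describe the envelope and efficiency, and we assume $\kappa=\sum_i\eta_i<1$. The offsets $\chi_i$ are distinct modulo $2\pi$, since pixels with equal offsets can be merged. We write $\eta=\max_i\eta_i$.

In a *corpuscular model*, photon $n$ takes slit $X_n=\pm1$, and these labels are independent with mean $\theta$. The photon delivers a message consisting of its label and the phase of its path. The screen is any machine whose $n$th outcome depends on the first $n$ messages and an independent random seed. It may have unlimited memory, pool information between pixels, and know $N$, $V$, $\eta_i$ and $\chi_i$. It is not told the setting $\omega=(\theta,\phi)$. This class contains the detectors of Ref. [2].

Let $Q_\omega$ and $P_\omega$ be the quantum and model distributions of the full time-ordered record, and let $\Lambda=Q_\omega/P_\omega$. The quantum expectation of $\ln\Lambda$ is the relative entropy $D$. As in the study of Bell tests [8], we define the evidence against a class of models by

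$$
\mathcal E=\inf_P\ \sup_\omega\ D(Q_\omega\|P_\omega). \tag{2}
$$

Photon number and visibility enter our results through

$$
N_*=\min\{N,\,1/(1-V)\},\qquad \ell=\ln\ln N_* .
$$

**Theorem 1.** *For $N_*\ge3$, the evidence against all corpuscular models is*

$$
\mathcal E=\ell-\sqrt{2\pi\ell/\eta}+O(1). \tag{3}
$$

*The remainder is bounded by a constant that depends only on the array, and not on $N$ or $V$.*

The origin of this law is the dark fringe. A small imbalance $\theta$ produces a first dark-fringe count after about $\theta^{-2}$ photons. This is also roughly the number of messages the screen needs to notice the imbalance. To click at the right time, the screen must therefore guess the order of magnitude of $\theta$ among about $\ln N_*$ possibilities, which costs $\ell$. The second term measures how much the messages help it to guess. After that first count, a good machine follows quantum mechanics indefinitely at bounded further cost.

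The second experiment of Ref. [1] used entangled photons, and its authors argued that these lie outside the scope of the corpuscular model. To quantify this, we give each photon its own adjustable phase. The idler is analysed at phase $x$, and the two paths of the signal are recombined at phase $y$ onto two ports. The outcomes $A,B=\pm1$ have probability

$$
\tfrac14\left[1+AB\,V\cos(x-y)\right]. \tag{4}
$$

The setting $\omega=(x,y)$ is held fixed for $N$ pairs. A *local model* produces one entire outcome string from $x$ and the other from $y$, using shared randomness that is independent of the setting. Nothing is assumed about messages or memory. Earlier work on many pairs with common settings studied violations by summed or binned outcomes [9–11]. The following result covers every analysis of the full record.

**Theorem 2.** *For $N_*\ge3$, the evidence against all local models is*

$$
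\mathcal E=\ell+O(1), \tag{5}
$$

*with an absolute bound on the remainder. There is a local model with $\Lambda\le20(\pi+\ln N_*)$ for every setting and every record. For each $V<1$ there is also a single local model satisfying, for all $N$, all settings and all records,*

$$
\Lambda\le 20K(V),\qquad K(V)=\int_0^{\pi/2}\frac{d\psi}{\sqrt{1-V^2\cos^2\psi}} . \tag{6}
$$

At $V=0.93$, a typical visibility in Ref. [1], we have $K(V)\approx2.44$. No record taken at one setting can then favour quantum mechanics over this local model by a factor of 50, even with perfect detectors. At $V=1$, in contrast, the proof gives a Bell inequality violated by a factor of order $\ln N$ after a single choice of settings. Theorem 2 shows that this order is optimal.

The lower bounds have limitations. Their constants are large, so they establish the growth law but are not practical single-run tests at the parameters of Ref. [1]. The single-photon test assumes that a photon does not carry the number $\theta$ itself. The Bell test uses correlated settings and assumes that the stations do not communicate during the run.

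The upper bounds do constrain practical experiments. The comparison in Ref. [1] stands for the algorithm tested there, but at imperfect visibility a longer acquisition adds only a bounded amount of evidence against the whole class. Further evidence has to come from changing the setting. For $R$ runs of length $N$ with fresh settings, the optimal evidence is $R[\mathcal E+O(1)]$, even against models that remember earlier runs.

### Methods

**Lower bounds.** We draw $\omega$ at random and construct a statistic $W\ge0$ whose mean is at most 1 under every model. Jensen's inequality gives $\mathbb E_Q\ln(W/\Lambda)\le0$, and hence

$$
\mathcal E\ge\mathbb E_Q\ln W. \tag{7}
$$

By Markov's inequality, $1/W$ is a valid $p$-value at finite $N$. Memory of earlier runs can be absorbed in the seed, so the product of $W$ over runs also has mean at most 1, as in Ref. [12]. Restarting our models for each run gives the matching upper bound for $R$ runs.

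**Waiting times.** If $T$ is geometric on $\{1,2,\dots\}$ with success probability $f$, then

$$
\mathbb E\,fT=1,\qquad \Pr(fT\le s)\le s,\qquad \frac{\sqrt\pi}{2}\le\mathbb E\sqrt{fT}\le\frac{\sqrt\pi}{2}+\sqrt f . \tag{8}
$$

A sum of $T$ independent exponentials of mean $f$ is a standard exponential with conditional mean $fT$, so Jensen's inequality gives the lower estimate of $\mathbb E\sqrt{fT}$. For the upper estimate, write $T=\lceil E/|\ln(1-f)|\rceil$ with $E$ standard exponential, so that $fT\le E+f$. The first two relations also bound $\mathbb E\ln^2(fT)$ by an absolute constant.

**Normal approximations.** We use four known results.

1. A standardized sum of $n$ independent copies of a variable can be coupled to a standard normal with mean absolute difference $O(n^{-1/2})$. The constant depends only on the standardized third absolute moment [13].
2. A binomial law of variance $\sigma^2$ is within $O(1/\sigma)$, in total variation, of the normal law with the same mean and variance rounded to the nearest integer [14].
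3. Two normal laws differ in total variation by at most $|\mu_1-\mu_2|/(2\sigma_1)+3|\sigma_1^2-\sigma_2^2|/(2\sigma_1^2)$ [15].
4. For a sum $S_n$ of fair signs, $\Pr(S_n\ge x\sqrt n)$ is asymptotic to the standard normal tail at $x$ when $x\to\infty$ with $x=o(n^{1/6})$ [16].

**Related ideas.** Iterated-logarithm costs for detecting an unknown small bias go back to Farrell [17]. The obstacle at a dark fringe is related to the impossibility of a classical Bernoulli factory with an interior zero [18], which quantum coins overcome [19]. Lemma 1 below uses a randomization of Le Cam's type [20]. The Bell test exploits the conflict between a quadratic error rate and the triangle inequality, as chained inequalities do [21]. Rounding to a randomly shifted grid is a standard device.

## Supplementary information

Below, $c$ and $C$ denote positive constants that depend at most on the array. The *cost* of a model is its relative entropy $D(Q_\omega\|P_\omega)$. Since $\mathcal E\ge0$, the lower bounds need proof only for large $N_*$.

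### First-count test

Choose $\phi$ so that a pixel with $\eta_i=\eta$ lies at a fringe minimum. Put $L=\lfloor\frac14\log_2N_*\rfloor$ and $z=1+\sqrt{2\ln L}$. Draw $j$ uniformly from $\{L+1,\dots,2L\}$ and set $\theta=2^{-j}$. Let $T$ be the trial at which this pixel first clicks, and let $\bar T=\min(T,N)$. The statistic is

$$
W=\frac L6\,t\,e^{-t-z\sqrt t},\qquad t=\theta^2\bar T. \tag{9}
$$

We first show that its mean is at most 1 under any corpuscular model. Let $\mathbb E_0$ refer to the same machine fed with unbiased labels. The likelihood ratio of the labels is $Y_n=\prod_{k\le n}(1+\theta X_k)$. Since $\bar T$ is a bounded stopping time,

$$
\mathbb E_PW=\frac16\sum_j\mathbb E_0\!\left[te^{-t}\,Y_{\bar T}\,e^{-z\sqrt t}\right], \tag{10}
$$

where $t$ and $Y$ depend on $j$, but $\mathbb E_0$ does not.

For each integer $a\ge1$,

$$
\mathbb E_0(1+\theta X)^a\le\cosh(a\theta)\le e^{a^2\theta^2/2}.
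$$

Optional stopping therefore gives $\mathbb E_0Z_a\le1$ for $Z_a=Y_{\bar T}^a\,e^{-a^2t/2}$.

Apply $y\le1+y^a$ to $y=Y_{\bar T}e^{-z\sqrt t}$, with $a=\lceil z/\sqrt t\rceil$. Because $0\le a\sqrt t-z\le\sqrt t$, we have

$$
y^a=Z_a\,e^{[(a\sqrt t-z)^2-z^2]/2}\le Z_a\,e^{(t-z^2)/2},
$$

$$
a^2te^{-t/2}\le(z+\sqrt t)^2e^{-t/2}\le(z+1)^2 .
$$

The index $a$ is random, so we bound its term by the sum over all indices:

$$
te^{-t}y\le te^{-t}+(z+1)^2e^{-z^2/2}\sum_{a\ge1}Z_a/a^2 .
$$

Our choice of $z$ gives $(z+1)^2e^{-z^2/2}\le4e^{-1/2}/L$, so the last term has mean below $4/L$. Successive values of $j$ change $t$ by a factor of 4. Bounding a unimodal sum by its integral plus its maximum gives $\sum_jte^{-t}\le1/\ln4+1/e<2$. Equation (10) now yields $\mathbb E_PW\le1$.

Under quantum mechanics $T$ is geometric. Since $\theta^2\ge1/N_*\ge1-V$, its parameter satisfies $\eta\theta^2/4\le f\le\theta^2$. Also $N\theta^2\ge1$, so

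$$
\min(1,fT)\le t\le4fT/\eta .
$$

Equation (8) then gives

$$
\mathbb E_Q\ln W\ge\ln\frac L6-1-\frac4\eta-\frac{z(\sqrt\pi+2^{-L})}{\sqrt\eta}. \tag{11}
$$

As $\ln L=\ell+O(1)$ and $z=\sqrt{2\ell}+O(1)$, Eq. (7) proves the lower bound in Theorem 1. ∎

### Tracking the interference pattern

A pixel that knows the order of magnitude of its count rate can imitate that rate at bounded total cost. Write $\theta=\sin\vartheta$ and $q(\vartheta)=\frac\kappa2(1+v\cos\vartheta)$.

**Lemma 1.** *For each $v\in[-1,1]$ and integer $m\ge1$, there is a machine that causally converts labels into bits with the following property. For all $|\theta|\le1/2$ with $q>0$, and any number of trials, its cost against independent bits of mean $q$ is at most $C[1+\ln^2(mq)]$.*

*Proof.* For every $\vartheta$,

$$
q'^2\le\frac{\kappa^2}{4}(1-v^2\cos^2\vartheta)\le\kappa\,q(1-q). \tag{12}
$$

Fix $1<r<\sqrt2$ with $\kappa r^2<1$. Divide the trials into blocks of lengths $m_b=\lceil mr^b/(r-1)\rceil$, for $b\ge0$. These satisfy $m_{b+1}\le rm_b+1\le r^2m_b$.

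Consider a block of length $k=m_b$, preceded by one of length $n=m_{b-1}$. Define

$$
\mu=kq,\qquad \sigma^2(\vartheta)=kq(1-q)-k^2q'^2/n .
$$

Equation (12) gives $\sigma^2\ge c\mu$. Let $\hat\vartheta$ be the arcsine of the mean label in the preceding block. The machine draws a normal variable with mean $kq(\hat\vartheta)$ and variance $\sigma^2(\hat\vartheta)$, and rounds it to obtain a count.

For $\mu\ge1$, we claim that this count is within $C\mu^{-1/2}$ of $\mathrm{Bin}(k,q)$ in total variation. Put $\xi=\sqrt n(\hat\vartheta-\vartheta)$. For $|\theta|\le1/2$, the linearization of $\arcsin$ at $\theta$ has a uniformly quadratic remainder on $[-1,1]$. Hence $\mathbb E\xi^2\le C$, and result 1 of Methods provides a standard normal $\zeta$ with $\mathbb E|\xi-\zeta|\le C/\sqrt n$. Taylor's theorem and Eq. (12) give

$$
\left|kq(\hat\vartheta)-\mu-kq'\zeta/\sqrt n\right|\le C\left(\sqrt\mu\,|\xi-\zeta|+\xi^2\right),
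$$

$$
\left|\sigma^2(\hat\vartheta)-\sigma^2(\vartheta)\right|\le C\left(\sqrt\mu\,|\xi|+\xi^2\right).
$$

By result 3 and $n\ge\mu/2$, the machine's normal law is on average within $C\mu^{-1/2}$ of $\mathcal N(\mu+kq'\zeta/\sqrt n,\sigma^2)$. Averaging the latter over $\zeta$ gives exactly $\mathcal N(\mu,kq(1-q))$. Result 2 completes the claim.

To control relative entropy, replace the count with probability $2^{-b}$ by a draw from $\rho(i)=1/[(i+1)(i+2)]$, $i\ge0$. Block 0 always uses $\rho$, so it needs no earlier data. For a binomial count $J$ we have $\mathbb E(J+1)(J+2)\le(\mu+2)^2$. The ratio of the binomial law to the modified law is therefore at most $2^b(\mu+2)^2$.

If $Q/P\le\Gamma$ and the total variation distance is $\epsilon$, then

$$
D(Q\|P)\le\sum_{Q>P}\left[(Q-P)\ln\Gamma+P\ln(Q/P)\right]\le\epsilon(1+\ln\Gamma).
$$

With $\mu_b=m_bq$, block $b$ thus costs at most

$$
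\min\{1,\,C\mu_b^{-1/2}+2^{-b}\}\,\left[1+b\ln2+2\ln(\mu_b+2)\right]. \tag{13}
$$

The machine clips the count to $[0,k]$ and places that many clicks uniformly in the block. Applied to a binomial count, this procedure gives independent bits, so it cannot increase the cost. Neither can truncating the last block.

Different output blocks use disjoint inputs. They are independent, and their costs add. Finally, $mq\,r^b\le\mu_b\le Cmq\,r^b$. The first factor in Eq. (13) decays geometrically beyond $b=|\ln(mq)|/\ln r$, while the second is at most $C(1+b+|\ln(mq)|)$. Summing proves the lemma. ∎

### The optimal corpuscular model

**Learning the phase.** The machine answers the first two trials uniformly at random. With probability at least $3/8$, these photons use different slits and reveal $\phi$. At a cost of at most $2\ln(M+1)+\ln(8/3)$, we may therefore assume that $\phi$ is known from the start.

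Label as pixel 1 a pixel whose phase $\phi+\chi_i$ is closest to $\pi$. Every other outcome, including no click, has probability at least $c$. Let $f$ be the click probability of pixel 1, and $f_0$ its value at $\theta=0$. Equation (1) gives

$$
\max\{f_0/2,\ \eta_1\theta^2/4\}\le f\le f_0+\frac\eta4\theta^2(1+\theta^2). \tag{14}
$$

Put $n_1=\min\{N,\lceil1/f_0\rceil\}$. Since $f_0\ge\eta_1(1-V)/2$, we have $n_1\le CN_*$.

**Reduction to the first count.** Pixel 1 first clicks at a stopping time $T$, specified below. Before $T$, the machine draws outcomes independently from the quantum law at $\theta=0$, conditioned on pixel 1 not clicking. After $T$, it assigns each photon to pixel $i$ with probability $\eta_i/\kappa$. That pixel runs Lemma 1 with $v=V\cos(\phi+\chi_i)$, taking $m=T$ for pixel 1 and $m=1$ otherwise.

We apply the chain rule for relative entropy, conditioning on $T$. Before $T$, the two conditional laws differ by $O(\theta^2)$ and are bounded below. Each trial then costs $O(\theta^4)$, for a total of at most $C\theta^4/f\le C$.

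After $T$ the labels are fresh, and the quantum record can be generated with the same random assignment to pixels. Lemma 1 and Eq. (8) bound this part by $C\,\mathbb E_Q[1+\ln^2(fT)]\le C$. Only the cost of $T$ itself remains, with all values above $N$ merged.

**A stopping rule that uses the labels.** Assume that $N_*$ is large. Put

$$
H=\ln N_*,\qquad u=\sqrt{2\ell},\qquad z_0=u-2,\qquad S_n=X_1+\dots+X_n .
$$

Let $I$ be the set of integers in $[\sqrt H,\,n_1/\sqrt H]$, so that $\sum_{n\in I}1/n\le H$. We construct a rule that stops only at times $n\in I$ with $S_n\ge z_0\sqrt n$, and that for unbiased labels satisfies

$$
\Pr\nolimits_0(T=n)=\frac1{4Hn},\qquad n\in I. \tag{15}
$$

Suppose that the rule has been defined before time $n\in I$, and let $k=\lfloor n/z_0\rfloor$. The total stopping probability so far is at most $1/4$, so $\Pr_0(T>k,\,S_k\ge0)\ge1/4$. Also $z_0\sqrt n\le(u-1)\sqrt{n-k}$. Independence of increments and result 4 give

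$$
\Pr\nolimits_0(T>k,\ S_n\ge z_0\sqrt n)\ge\frac{c\,e^{u}}{uH}.
$$

Subtracting $\Pr_0(k<T<n)\le(1+\ln z_0)/(4H)$ leaves more than $1/H$ when $N_*$ is large. Stopping with a suitable probability on the event $\{T\ge n,\ S_n\ge z_0\sqrt n\}$ therefore achieves Eq. (15) at time $n$.

For $\theta\ge0$ we have $Y_n\ge\exp(\theta S_n-n\theta^2)$. With $t=n\theta^2$, this rule thus satisfies

$$
\Pr\nolimits_\theta(T=n)\ge\frac{e^{z_0\sqrt t-t}}{4Hn},\qquad n\in I. \tag{16}
$$

Its mirror image gives the same bound for $\theta\le0$.

**The cost of the first count.** The machine chooses with equal probability among five rules:

- the rule above;
- its mirror image;
- stop at $n$ with probability $1/[n(n+1)]$;
- stop at $n$ with probability $n_1/[(n+n_1)(n+n_1-1)]$;
- never stop.

If $f=0$, the last rule bounds the cost by $\ln5$. Otherwise let $p(n)$ be the resulting law of $T$, and put $s=fn$. We claim that for $n\le N$,

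$$
-\ln[np(n)]\le F(s),\qquad F(s)=\ell-2u\sqrt{s/\eta}+C(1+s). \tag{17}
$$

Since $2u\sqrt{s/\eta}\le\ell/2+4s/\eta$, any bound of the form $\ell/2+O(1+s)$ suffices. There are four cases.

1. If $n<\sqrt H$, the third rule gives $np(n)\ge1/(10\sqrt H)$.
2. If $n_1/\sqrt H<n\le n_1$, the fourth rule gives $np(n)\ge n/(20n_1)\ge1/(20\sqrt H)$.
3. If $n_1<n\le N$, then $n/n_1\le f_0n\le2s$. The fourth rule gives $np(n)\ge1/(40s)$.
4. If $n\in I$, then $f_0n\le2/\sqrt H$, and Eq. (14) gives $t\le Cs$ and
$$
2\sqrt{s/\eta}\le CH^{-1/4}+\sqrt t+t/\sqrt n\le\sqrt t+CH^{-1/4}(1+t).
$$
Because $uH^{-1/4}$ is bounded, Eq. (16) implies Eq. (17).

The log-likelihood ratio at $T=n\le N$ is at most $\ln[f/p(n)]\le s+F(s)$. On the event $T>N$ it is at most $\ln5\le F(fT)$. Taking the quantum expectation and using Eq. (8), we obtain the bound

$$
\ell-u\sqrt{\pi/\eta}+C .
$$

If $n_1$ is bounded, and in particular if $N_*$ is bounded, the last two rules alone give bounded cost. This completes the proof of Theorem 1. ∎

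**Isolated pixels.** The leading term does not depend on communication between pixels, which Ref. [2] forbids. Assign photons to pixels with probabilities $\eta_i/\kappa$ from the start, and let each pixel run the $M=1$ construction with efficiency $\kappa$. All pixels but one have bounded $n_1$, so the total cost is at most $\ell-\sqrt{2\pi\ell/\kappa}+C$.

### A local model for entangled pairs

Let $V<1$ and $w(\Delta)=\sqrt{1-V^2\cos^2\Delta}$. For the whole run, the stations share an angle $\Delta$ with density $1/[4K(V)w(\Delta)]$ on the circle. They also share a uniformly rotated grid with spacing $h=2\pi/\lceil6\pi/w\rceil$, so that $5w/16\le h\le w/3$.

One station rounds $x$ to the nearest grid point $\hat x$ and keeps $\alpha=x-\hat x$. The other rounds $y+\Delta$ to $\hat y$ and keeps $\beta=\hat y-y-\Delta$. Then $|\alpha|,|\beta|\le h/2$.

The correlation $\mathbb E[AB]=(\alpha+\beta)/h$ can be produced locally. A shared fair coin selects one station to output a sign of mean $2\alpha/h$ or $2\beta/h$, respectively, while the other outputs $+1$. Local correlations are closed under products, sign changes and mixtures. Any series $\sum_kc_k(\alpha+\beta)^k$ with $\sum_k|c_k|h^k\le1$ is therefore local.

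For $V\cos(\Delta+\alpha+\beta)$, this sum is

$$
V|\cos\Delta|\cosh h+V|\sin\Delta|\sinh h\le\left(1-\tfrac12w^2\right)\left(1+0.06w^2\right)+0.34w^2\le1 .
$$

The stations produce this correlation independently for each pair, and multiply both outcomes by a fresh shared fair sign. Whenever $\hat x=\hat y$, we have $\Delta+\alpha+\beta=x-y$ modulo $2\pi$, so the whole record has exactly the quantum law.

Given $\Delta$, the probability that $\hat x=\hat y$ is $(1-|\varepsilon|/h)_+$, where $\varepsilon=x-y-\Delta$ is reduced to $(-\pi,\pi]$. Let $w_0=w(x-y)$. Since $|w'|\le1$, the condition $|\varepsilon|\le w_0/5$ implies $w(\Delta)\le6w_0/5$ and $h\ge w_0/4$. Hence

$$
\Pr(\hat x=\hat y)\ge\frac1{4K(V)}\,\frac5{6w_0}\int_{-w_0/5}^{w_0/5}\left(1-\frac{4|\varepsilon|}{w_0}\right)d\varepsilon=\frac1{20K(V)} .
$$

This proves Eq. (6).

For arbitrary $V\le1$, use the model with $V'=1-1/N_*\le V$. If $V'<V$, then $N_*=N$. The quantum law at $V'$ then arises from that at $V$ by flipping each outcome of one station independently, with probability at most $1/(2N)$. No flip occurs with probability at least $1/2$, so $\Lambda\le40K(V')$.

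The inequality $K(V')\le\pi/2-\frac12\ln(1-V'^2)$ [22] gives $\Lambda\le20(\pi+\ln N_*)$. This also proves the upper bound in Eq. (5). ∎

### Bell test with one choice of settings

Put $L=\lfloor\frac1{12}\log_2N_*\rfloor$, $\delta_j=4^{-j}$ and $\tau=\delta_L^2$. Call $x$ and $y$ *partners at scale $j$* if $y-x\in[\delta_j,2\delta_j]$ modulo $2\pi$. Draw $j\in\{1,\dots,L\}$, the angle $x$, and its partner $y$ uniformly. Let $d$ be the fraction of trials in which the outcomes differ. The run *wins* if

$$
\left|d-\sin^2\frac{y-x}{2}\right|\le\tau .
$$

The quantum mean of $d$ is within $(1-V)/2\le\tau/2$ of the target. By Hoeffding's inequality, quantum mechanics wins with probability at least $1-2\exp(-N_*^{1/3}/2)$. We show that every local model obeys

$$
\Pr(\text{win})\le68/L. \tag{18}
$$

It suffices to treat deterministic strings $A(x)$ and $B(y)$. Let $G_j(x)$ be the set of winning partners of $x$ at scale $j$. Let $a_j(x)$ and $b_j(y)$ be the fractions of the scale-$j$ partners of $x$ and $y$ that win. With brackets denoting averages over the circle, put $p_j=\langle a_j\rangle=\langle b_j\rangle$ and $S=\sum_jp_j$. We must show that $S\le68$.

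Take $j<k$ and $y,y'\in G_k(x)\cap G_j(x')$. Both $B(y)$ and $B(y')$ are within normalized Hamming distance $2\delta_k^2$ of $A(x)$. Their distances from $A(x')$ therefore differ by at most $4\delta_k^2$, which gives

$$
\left|\sin^2\frac{y-x'}2-\sin^2\frac{y'-x'}2\right|\le4\delta_k^2+2\tau\le6\delta_k^2 .
$$

The slope of $\sin^2(\psi/2)$ on $[\delta_j,2\delta_j]$ is at least $0.48\,\delta_j$. The intersection thus has length at most $12.5\,\delta_k^2/\delta_j$. For fixed $x$, it is empty unless $x'$ lies in an arc of length $\delta_j+\delta_k\le5\delta_j/4$. Consequently,

$$
\frac1{\delta_k}\int_{G_k(x)}b_j(y)\,dy=\frac1{\delta_j\delta_k}\int\left|G_k(x)\cap G_j(x')\right|dx'\le\gamma^2,\qquad\gamma=4\cdot2^{j-k}. \tag{19}
$$

Define $\tilde b_k(y)$ like $b_k(y)$, but counting only winning partners with $a_k(x)\ge b_k(y)$. Define $\tilde a_k(x)$ using the reverse inequality. Every winning pair is counted at least once, so $p_k\le\langle\tilde a_k\rangle+\langle\tilde b_k\rangle$.

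Now split $\langle b_j\tilde b_k\rangle$ into two parts. Points with $b_k(y)<\gamma$ contribute at most $\gamma p_j$. At all other points, the counted partners satisfy $a_k(x)\ge\gamma$. Such $x$ fill at most a fraction $p_k/\gamma$ of the circle, so by Eq. (19) they contribute at most $\gamma p_k$. Since $\tilde b_j\le b_j\le1$,

$$
\Big\langle\sum_k\tilde b_k\Big\rangle^2\le\Big\langle\Big(\sum_k\tilde b_k\Big)^2\Big\rangle\le S+8\sum_{j<k}2^{j-k}(p_j+p_k)\le17S .
$$

Exchanging the stations and reflecting the circle gives the same bound for $\tilde a_k$. Thus $S\le2\sqrt{17S}$, which proves Eq. (18).

Finally, take $W=\frac12\left[1+(L/68)\,\mathbf 1_{\rm win}\right]$. Its mean is at most 1 under every local model, while $\mathbb E_Q\ln W=\ln L-O(1)=\ell-O(1)$. Equation (7) completes the proof of Theorem 2. ∎
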